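\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\EPP}{\mathrm{EPP}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Zg}{\mathrm{Zg}}
\DeclareMathOperator{\Div}{Div}
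\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\phi}{\varphi}

\title{Decidability for the theory of modules over an arithmetical ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which recursive arithmetical rings have decidable theory of modules. The criterion consists of four conditions on prime ideals, none of which follows from the other three. It extends and sharpens Gregory's theorem for Pr\"ufer domains. As an application, a recursive valuation ring, possibly with zero divisors, has decidable theory of modules exactly when its radical relation is recursive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The purpose of this article is to determine exactly when the theory $T_R$ of all modules over a recursive arithmetical ring $R$ is decidable.

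A commutative ring is arithmetical if the ideals of each of its localisations at primes form a chain. The arithmetical domains are the Pr\"ufer domains. The class also contains their quotients, all valuation rings and B\'ezout rings, and all commutative von Neumann regular rings. It is a natural class for the model theory of modules, since it consists of the commutative rings whose lattice of pp-$1$-formulae is distributive \cite[3.1]{EH}.

Decidability was proved by Szmielew \cite{Sz} for abelian groups, and by Eklof and Fischer \cite{EF} for modules over suitable Dedekind domains. Point and Prest \cite{PoPr} dealt with commutative von Neumann regular rings. After work of Puninski, Puninskaya and Toffalori \cite{PPT}, Gregory \cite{Gval} proved that a recursive valuation domain has decidable theory of modules precisely when the \emph{radical relation} $a\in\rad bR$ is recursive. Pr\"ufer domains with infinite residue fields were studied in \cite{GLPT}, by means of a set $\DPR(R)$, and those with dense value groups in \cite{GLT}, by means of a further set $\PP(R)$.

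The strongest earlier result, and our starting point, is the main theorem of \cite{G}: for a recursive Pr\"ufer domain $R$, decidability of $T_R$ is equivalent to recursivity of $\DPR(R)$, of an extension $\EPP(R)$ of $\PP(R)$, and of a third set $X(R)$. Several reductions in \cite{G} are made for arithmetical rings. The rest of the proof needs a domain, notably in order to represent indecomposable pure-injective modules as hulls of uniserial ones.

We use four sets, defined in \ref{sets}. Each asks for one or two prime ideals with prescribed properties. The set $\sD(R)$ concerns pairs of comparable primes, $\sF(R)$ concerns finite residue fields, and $\sY(R)$ concerns primes lying below a maximal ideal $\fp$ for which $R_\fp/bR_\fp$ is finite. These correspond to $\DPR(R)$, $\PP(R)$ and $X(R)$. The set $\sZ(R)$ has no counterpart for domains. For $cd=0$, it asks whether the annihilator of $c$ is locally generated, or nearly generated, by $d$.

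\smallskip\noindent
\textbf{Main Theorem \ref{main}.}
{\it Let $R$ be a recursive arithmetical ring. Then $T_R$ is Turing equivalent to the join of $\sD(R)$, $\sF(R)$, $\sY(R)$ and $\sZ(R)$. In particular, $T_R$ is decidable if and only if these four sets are recursive.}

\smallskip\noindent
The proof does not use the theorem for domains, and it improves that theorem by replacing $\EPP(R)$ with $\PP(R)$.

\smallskip\noindent
\textbf{Corollary \ref{domains}.}
{\it A recursive Pr\"ufer domain $R$ has decidable theory of modules if and only if $\DPR(R)$, $\PP(R)$ and $X(R)$ are recursive.}

\smallskip\noindent
For local rings the four conditions collapse to one.

\smallskip\noindent
\textbf{Theorem \ref{valuation}.}
{\it A recursive valuation ring, with or without zero divisors, has decidable theory of modules if and only if its radical relation is recursive.}

\smallskip\noindent
One might hope for a simpler general criterion, namely that $T_R$ is decidable as soon as one can decide inclusions of Ziegler basic open sets and the theory of modules of each finite size. In the introduction of \cite{G} this is said to appear false for Pr\"ufer domains, but no counterexample is given. We construct one, and show that no part of our criterion can be left out.

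\smallskip\noindent
\textbf{Theorem.} (See \ref{indep} and \ref{indepZ})
{\it For each of the four sets there is a recursive arithmetical ring for which only that set fails to be recursive. There is a recursive B\'ezout domain with undecidable theory of modules for which inclusions of Ziegler basic open sets are decidable and the theory of modules of size $n$ is decidable uniformly in $n$.}

\smallskip\noindent
The main theorem does not extend to all commutative rings: the four sets are recursive for any finite ring, and wild finite commutative rings have undecidable theory of modules \cite{PT}. We do prove, in \ref{question}, that decidability of $T_R$ forces $\DPR(R)$ to be recursive for \emph{every} recursive commutative ring. This answers \cite[Question 1]{G}.

Section \ref{Sprelim} collects background and ends with a guide to the proof. References to numbered parts of \cite{G} are to the first arXiv version.

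\section{Preliminaries}\label{Sprelim}

\noindent
Notation: Rings are commutative, $\N=\{1,2,\ldots\}$ and $\Nb=\N\cup\{\infty\}$. Sizes of groups are taken in $\Nb$. For a module $M$ and scalars $c,d$, put
\[M[c]:=\{m\in M\mid mc=0\},\qquad h_M(c,d):=|M[c]/(M[c]\cap Md)|.\]
For $a,b\in R$, let $C(a,b)$ be the set of prime ideals $\fp$ with $a\notin\fp$ and $b\in\fp$. Note that $e\in R$ is non-zero in $R_\fp$ exactly when $\ann e\subseteq\fp$.

\subsection{Model theory of modules}

For a pair $\rho=\phi/\psi$ of pp-$1$-formulae, the \textbf{invariant} $|\rho|$ of $M$ is the index of $\phi(M)\cap\psi(M)$ in $\phi(M)$. Invariants are multiplicative on direct sums. We say $M$ \textbf{opens} $\rho$ if $|\rho|>1$ in $M$, and call two modules \textbf{similar} if they open the same pairs. Let $\Zg_R$ be the set of isomorphism classes of indecomposable pure-injective modules, and $(\rho)$ the set of those which open $\rho$. We use the following standard results, for which see \cite{Zie}, \cite{Pr88} and \cite{Pr09}.

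\begin{enumerate}[(M1)]
\item (Baur--Monk) Modulo $T_R$, each sentence is a boolean combination of sentences $|\rho|\geq n$.
\item Each module is elementarily equivalent to its pure-injective hull, and to a direct sum of members of $\Zg_R$. The sets $(\rho)$ are a basis for a topology on $\Zg_R$.
\item Each $N\in\Zg_R$ has local endomorphism ring. If a non-zero element of $N$ has the same pp-type as an element of a module $U$, then $N$ is a summand of the pure-injective hull of $U$. Hence the invariants of $N$ are at most those of $U$.
\item The pp-definable subgroups of $M^+:=\mathrm{Hom}_\Z(M,\Q/\Z)$ are the annihilators of the pp-definable subgroups of $M$. Moreover $\ann M^+=\ann M$, $|M^+[r]|=|M/Mr|$ and $|M^+/M^+r|=|M[r]|$.
\end{enumerate}

\subsection{Decidability}

A ring is \textbf{recursive} if it is finite, or is given with a bijective numbering for which the ring operations are recursive. We write r.e.\ for recursively enumerable, $\leq_T$ and $\equiv_T$ for Turing reducibility and equivalence, and $\oplus$ for the join of sets.

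If $R$ is recursive then $T_R$ is r.e. So, to prove $T_R\leq_T S$, it is enough to show that the set of sentences having a model among the $R$-modules is r.e.\ in $S$. This is a standard way of proving decidability; see \cite[\S9]{Zie}.

Let $\Inc(R)$ be the set of true inclusions $(\rho_0)\subseteq(\rho_1)\cup\dots\cup(\rho_k)$. By (M2), such an inclusion holds if and only if every module opening $\rho_0$ opens one of $\rho_1,\ldots,\rho_k$. Thus $\Inc(R)$ is r.e.\ and $\Inc(R)\leq_T T_R$.

\subsection{Arithmetical rings}

A \textbf{valuation ring} is a non-zero ring $V$ whose ideals form a chain. Let $\fm$ be its maximal ideal. Either $\fm$ is principal or $\fm=\fm^2$. We constantly use that $x\notin yV$ implies $y\in x\fm$, and that $x\in x\fm$ implies $x=0$. These give
\begin{equation}\label{colon}
(xyV:x)=yV\quad\text{and}\quad(xy\fm:x)=y\fm\qquad\text{whenever }xy\neq0.
\end{equation}
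A uniserial $V$-module killed by $b$ has at most $|V/bV|$ elements, since each of its finite subsets lies in a cyclic submodule.

\emph{Except in \ref{question}, $R$ is always arithmetical.} Two primes of $R$ are then comparable unless their sum is $R$.

Let $\fp$ be a prime and $E\subseteq R$ a finite set. We say $(a,b)$ \textbf{captures $\fp$ on $E$} if $\fp\in C(a,b)$, $a\in rR$ for all $r\in E\setminus\fp$, and $ar\in bR$ for all $r\in E\cap\fp$. In that case all primes in $C(a,b)$ meet $E$ in the same set. Such pairs exist. Indeed, $b$ can be any element of $\fp$ which divides all elements of $E\cap\fp$ in $R_\fp$, and $a$ is then found by clearing denominators.

\begin{definition}
A non-zero $R$-module $M$ is a \textbf{pp-chain module} if its pp-definable subgroups form a chain and, for each $r\in R$, one of $r$ and $1-r$ acts bijectively on $M$.
\end{definition}

This is an elementary class, recursively axiomatised if $R$ is recursive. It contains all non-zero uniserial $R_\fp$-modules and is closed under $M\mapsto M^+$. We need two further known facts.

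\begin{enumerate}[(M1),start=5]
\item Each $N\in\Zg_R$ is a pp-chain module. (By (M3), $N$ is a module over some $R_\fp$, and \cite[2.5]{EH} applies.)
\item The pure-injective hull of a non-zero uniserial module over a valuation ring is indecomposable \cite[5.1]{Fac}. So each non-zero uniserial $R_\fp$-module is elementarily equivalent to a member of $\Zg_R$.
\end{enumerate}

For a pp-chain module $M$, put
\[\Div M:=\{r\in R\mid Mr\neq M\},\qquad \Ass M:=\{r\in R\mid M[r]\neq0\}.\]
The chain condition makes these prime ideals. The second axiom makes their sum proper, so they are comparable. Let $\Att M$ be the larger. If $Me\neq 0$ then
\begin{equation}\label{annin}
\ann e\subseteq\ann_R(Me)\subseteq\Div M\cap\Ass M.
\end{equation}

\noindent
\textbf{Convention:} When a pp-chain module $M$ is under discussion, $V$ denotes $R_{\Att M}$, $\fm$ is the maximal ideal of $V$, and $A:=\ann_VM$. Elements of $V$ are unit multiples of elements of $R$, so we may use either as scalars. A scalar is called injective or surjective if it acts so on $M$.

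\begin{lemma}\label{indices}
Let $M$ be a pp-chain module and $r,s\in V$.
\begin{enumerate}[(a)]
\item If $rs\notin A$ then $M[r]\subseteq Ms$, $Mr/Mrs\cong M/Ms$ and $M[rs]/M[r]\cong M[s]$.
\item We have $|Ms/(Ms\cap M[r])|=|Mrs|$,
\[|Mr/Mrs|=\min(|Mr|,|M/Ms|)\quad\text{and}\quad|M[rs]/M[r]|=\min(|Mr|,|M[s]|).\]
\item If $\Div M=\Att M$, $I$ is an ideal of $V$ and $d\in I\setminus A$, then $|I/dV|\leq|MI/Md|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $rs\notin A$ then $Ms\not\subseteq M[r]$, so $M[r]\subseteq Ms$, and likewise $M[s]\subseteq Mr$. Multiplication by $r$ gives isomorphisms $M/(Ms+M[r])\cong Mr/Mrs$, $M[rs]/M[r]\cong Mr\cap M[s]$ and $Ms/(Ms\cap M[r])\cong Mrs$. Parts (a) and (b) follow from the chain condition.

In (c), $dV\subseteq r'V\subsetneq rV\subseteq I$ implies $Mr'\subsetneq Mr$ by (b). So the length of $I/dV$ is at most that of $MI/Md$. As $V$ is local, the same holds for their sizes.
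\end{proof}

We call the numbers $|Me|$ and $h_M(c,d)$ the \textbf{basic invariants}. They include $|M/Ms|=h_M(0,s)$ and $|M[s]|=h_M(s,0)$. The next lemma is a semantic version of the reduction in \cite[4.1]{GLT}.

\begin{lemma}\label{basic}
Let $M,M'$ be pp-chain modules with $\Att M=\Att M'$.
\begin{enumerate}[(a)]
\item Each pp-definable subgroup of $M$ has the form $Mr$ or $M[r]$, and each invariant of $M$ equals a basic invariant of $M$.
\item Elements of $M$ and $M'$ which satisfy the same formulae $r|x$ and $xr=0$ have the same pp-type.
\item If $M$ and $M'$ have the same basic invariants then $M\equiv M'$. If the same basic invariants equal $1$ in both then they are similar.
\end{enumerate}
\end{lemma}
\begin{proof}
Matrices over $V$ can be diagonalised by invertible row and column operations. So in $V$-modules each pp-$1$-formula is a conjunction of formulae $t|xs$. Such a formula is trivial if $s\in tV$, and defines $Mr+M[s]$ if $t=rs$. In a pp-chain module this sum is a union. This proves (b) and the first half of (a).

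Lemma \ref{indices}(b) expresses the index between any two subgroups of the form $Mr$ or $M[r]$ through basic invariants, by an expression independent of $M$. This completes (a). Under either hypothesis in (c), these subgroups are ordered in the same way in $M$ and $M'$. So each pp-$1$-formula reduces to the same $r|x$ or $xr=0$ in both, and (c) follows.
\end{proof}

\subsection{Exact pairs}

A pair of scalars $(c,d)$ is \textbf{exact} on a module $L$ if $0\neq L[c]=Ld\neq L$. The name follows the exact zero divisors of \cite{HS}. For $L=V/A$ it means that $c,d\notin A$ and $(A:c)=dV$. The results of this subsection are close to the description of Ziegler spectra of uniserial rings by $\Div$, $\Ass$ and annihilators in \cite{GP}. We need them for the whole elementary class of pp-chain modules.

\begin{lemma}\label{critical}
Let $M$ be a pp-chain module, $c,d\notin A$ and $cd\in A$. Suppose $h_M(c,d)$ is strictly smaller than each of the numbers $|M/Ms|$, $|M[s]|$, for $s\in V$, which differs from $1$. Then
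\[\Div M=\Ass M,\qquad(A:c)=dV,\qquad(A:d)=cV,\qquad A=cdV.\]
This applies in particular if $(c,d)$ is exact on $M$.
\end{lemma}
\begin{proof}
By \ref{indices}(a) and the hypothesis, the following hold.
\begin{enumerate}[(i)]
\item If $d=d's$ and $cd'\in A$ then $Md\subseteq Md'\subseteq M[c]$ and $Md'/Md\cong M/Ms$. So $s$ is surjective.
\item If $c=c's$ and $c'd\in A$ then $Md\subseteq M[c']\subseteq M[c]$ and $M[c]/M[c']\cong M[s]$. So $s$ is injective.
\end{enumerate}
Neither $c$ nor $d$ is injective or surjective. If $s$ is surjective then $s\notin cV$, so $c=c's$ and $Mc'd=Msc'd=0$. Thus $s$ is injective by (ii). If $s$ is injective then $d=d's$ and $cd'\in A$, so $s$ is surjective by (i). Hence $\Div M=\Ass M$, and no element of $\fm$ is injective or surjective.

If $d'\in(A:c)\setminus dV$ then $d\in d'\fm$, contradicting (i). So $(A:c)=dV$, and similarly $(A:d)=cV$. Finally, $A\subseteq cV$ gives $A=c(A:c)=cdV$.
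\end{proof}

\begin{lemma}\label{shift}
\begin{enumerate}[(a)]
\item If $M$ is a pp-chain module then $h_M$ is constant on the set of pairs which are exact on $V/A$.
\item If $V$ is a valuation ring with $\fm=\fm^2$ and $e\neq0$, then $V/e\fm$ has no exact pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(c,d)$ and $(c',d')$ be exact on $V/A$, with $c'=cs$ say. Then $s\notin dV$ and $d'V=(dV:s)$, so $dV=sd'V$. By \ref{indices}(a), $M[c]\subseteq Ms$ and $M[s]\subseteq Md'$. So multiplication by $s$ induces $M[c']/Md'\cong M[c]/Md$.

(b) If $(c,d)$ is exact then $e=ct$ for some $t$, and $dV=t\fm$ by \eqref{colon}. Then $dV=d\fm$, so $d=0$, a contradiction.
\end{proof}

\begin{proposition}\label{similar}
Two pp-chain modules are similar in each of the following cases.
\begin{enumerate}[(a)]
\item They have the same $\Div$, $\Ass$ and annihilator, and neither has an exact pair.
\item They have the same $\Div$ and a common exact pair.
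\end{enumerate}
\end{proposition}
\begin{proof}
By \ref{indices}(a), $h_M(c,d)>1$ if and only if $c$ is not injective, $d$ is not surjective, $cd\in A$, and $(c,d)$ is not exact on $M$. So (a) follows from \ref{basic}(c). In case (b), \ref{critical} shows that $\Ass$ and $A$ also agree. By \ref{critical} and \ref{shift}(a), the pairs exact on either module are those exact on $V/A$. So \ref{basic}(c) applies again.
\end{proof}

We will need two supplies of modules. For domains, modules of these kinds appear in \cite{PPT} and \cite[\S6, \S10]{G}.

\begin{lemma}\label{models}
Let $\fp,\fq$ be comparable primes containing $\ann e$. There is a pp-chain module $L$ with $\Div L=\fp$, $\Ass L=\fq$ and $\ann_R(Le)=\fp\cap\fq$. It can be chosen without exact pairs. If $\fp\supseteq\fq$, it can instead be chosen to be a cyclic $R_\fp$-module.
\end{lemma}
\begin{proof}
If $\fp\supseteq\fq$, let $L$ be the image of $R_\fp$ in $R_\fq/e\fq R_\fq$. The image of $e$ is non-zero and killed by $\fq$, and elements outside $\fq$ act injectively. Also $\Div L=\fp$ by Nakayama's lemma. If $\fp\subsetneq\fq$, exchange the primes and use $L^+$.

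By \ref{critical} and \ref{shift}(b), these modules have no exact pair unless $\fp=\fq$ and $V=R_\fp$ has principal maximal ideal $\pi V$. In that case take $L:=V/e\pi V\oplus V/eV$, which has the required three ideals. If $e\notin cV$ then $L[c]=L$. If $e=ct$ then \eqref{colon} gives
\[Lt\pi\subseteq L[c]=t\pi V/e\pi V\oplus tV/eV\subseteq Lt.\]
So the subgroups $L[c]$ and $Ld$ form a chain. By the diagonalisation in the proof of \ref{basic}, $L$ is a pp-chain module. Suppose $e=ct$ and $L[c]=Ld$. The first summand gives $d\in t\pi V$. The second then gives $tV=eV$, so $L[c]=0$. Thus $L$ has no exact pair.
\end{proof}

\begin{lemma}\label{maxideal}
Let $W$ be a valuation ring with maximal ideal $\fn$, and let $(c,d)$ be exact on $W$. Then $h_\fn(c,d)=|W/\fn|$, and no element of $\fn$ acts surjectively on $\fn$. Moreover $\fn c\neq0$ unless $\fn=dW$, and $\fn d\neq0$ unless $\fn=cW$.
\end{lemma}
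\begin{proof}
We have $\fn[c]=dW$ and $dW/d\fn\cong W/\fn$. If $s\in\fn=\fn s$ then $s=0$, so $\fn=0$, contradicting $0\neq d\in\fn$. The last claim holds because $\ann_Wc=dW$ and, by \ref{critical}, $\ann_Wd=cW$.
\end{proof}

\subsection{Guide to the proof}

Section \ref{Ssets} defines the four sets and computes them from $T_R$. For the converse we only have to enumerate the satisfiable sentences, and this lets us avoid explicit syntactic reductions. There are three steps.

\begin{enumerate}[(A)]
\item Within the class of pp-chain modules, we axiomatise the theory of each $N\in\Zg_R$ having a finite invariant greater than $1$ (\S\ref{Sfinite}). For the other members of $\Zg_R$, only the similarity class matters, and it is described by \ref{similar}.
\item Members of the four sets give rise to consistent \emph{test theories}. Each finite part of the axioms in (A) follows from one of them (\S\ref{Stest}).
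\item We enumerate the consequences of the test theories and form direct sums (\S\ref{Smain}).
\end{enumerate}

\section{Recursive sets}\label{Ssets}

\subsection{The sets $\sD(R)$, $\sF(R)$, $\sY(R)$ and $\sZ(R)$}

\begin{definition}\label{sets}
Here $a,b,c,d,e$ range over $R$ and $n$ over $\N$.
\begin{itemize}
\item $(a,b,c,d,e)\in\sD(R)$ if there are comparable primes $\fp\in C(a,b)$ and $\fq\in C(c,d)$, both containing $\ann e$.
\item $(a,b,e,n)\in\sF(R)$ if there is $\fp\in C(a,b)$ with $\fp\supseteq\ann e$ and $|R/\fp|\leq n$.
\item $(a,b,c,d,e,n)\in\sY(R)$ if there are $\fp\in C(a,b)$ and $\fq\in C(c,d)$ with $\fp\supseteq\fq\supseteq\ann(be)$ and $|R_\fp/bR_\fp|\leq n$.
\item $(a,b,c,d,n)\in\sZ(R)$ if $cd=0$ and there is $\fp\in C(a,b)$ such that $c$ and $d$ are non-zero in $R_\fp$,
\[|(\ann_{R_\fp}c)/dR_\fp|\leq n,\]
and either $n=1$ or $|R/\fp|\leq n$.
\end{itemize}
We call these primes \textbf{witnesses}. We write $\sZ_1(R)$ for the part of $\sZ(R)$ with $n=1$.
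\end{definition}

If $R$ is reduced then each $R_\fp$ is a domain, so $\sZ(R)$ is empty. If $R$ is von Neumann regular then $\sY(R)$ is empty too.

\begin{lemma}\label{core}
If $R$ is recursive then the complements of the four sets are r.e.
\end{lemma}
\begin{proof}
Treat the statements $r\in\fp$ and $r\in\fq$, for $r\in R$, as propositional variables. We claim that being a witness for a given tuple is expressed by a set of propositional formulae which is r.e.\ uniformly in the tuple. The lemma then follows by compactness.

The claim is clear for primality, membership of $C(a,b)$, and the various inclusions. Comparability says that we never have both $r\in\fp$ and $1-r\in\fq$. The bound $|R/\fp|\leq n$ says that, among any $n+1$ elements, two are congruent modulo $\fp$.

The remaining bounds have the form $|IR_\fp/dR_\fp|\leq n$, where $I$ is $R$ or $\ann c$, and $d$ is already required to be non-zero in $R_\fp$. For such $d$, we have $t\notin dR_\fp$ if and only if $ud=st$ for some $u\notin\fp$ and $s\in\fp$. So the bound says: whenever $t_0,\ldots,t_n\in I$ and $u_{ij}d=s_{ij}(t_i-t_j)$ for all $i<j$, some $u_{ij}$ is in $\fp$ or some $s_{ij}$ is not.
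\end{proof}

A \textbf{constraint} is a finite conjunction of sentences $|\rho|>1$ and $|\rho|\leq n$. For members of $\Zg_R$, statements such as $\Div N\in C(a,b)$ and $Ne\neq0$ are constraints.

\begin{lemma}\label{constraints}
Let $R$ be recursive. The set of constraints satisfied by some $N\in\Zg_R$ is r.e.\ in $T_R$. Its part in which all upper bounds are $1$ is r.e.\ in $\Inc(R)$.
\end{lemma}
\begin{proof}
Let $\rho_1,\ldots,\rho_k$ be the pairs required to be open. By (M2), $N$ exists if and only if there is a pair $\rho$ with $(\rho)\subseteq\bigcap_i(\rho_i)$ such that some module opens $\rho$ and satisfies the upper bounds.
\end{proof}

\begin{proposition}\label{necessity}
Let $R$ be recursive. Each of the four sets is Turing reducible to $T_R$. The sets $\sD(R)$ and $\sZ_1(R)$ are Turing reducible to $\Inc(R)$.
\end{proposition}
\begin{proof}
By \ref{core} and \ref{constraints}, it suffices to show that a tuple belongs to the set if and only if some $N\in\Zg_R$ satisfies one of finitely many constraints computed from the tuple. By (M6), in the forward direction it is enough to find a uniserial $R_\fp$-module.

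\smallskip\noindent
\textbf{The set $\sD(R)$.} Use
\begin{equation}\label{Dcon}
\Div N\in C(a,b),\qquad\Ass N\in C(c,d),\qquad Ne\neq0,
\end{equation}
and the same constraint with $(a,b)$ and $(c,d)$ exchanged. The two directions are \ref{models} and \eqref{annin}.

\smallskip\noindent
\textbf{The set $\sF(R)$.} Use $\Div N\in C(a,b)$ and $1<|Ne|\leq n$. A witness $\fp$ gives the module $R_\fp/e\fp R_\fp$. Conversely, no element of $\fm$ acts surjectively on a finite non-zero $V$-module. So $\Div N=\Att N$, and this prime is a witness.

\smallskip\noindent
\textbf{The set $\sY(R)$.} Use \eqref{Dcon} with $be$ in place of $e$, together with $|N/Nb|\leq n$. Witnesses give a suitable cyclic module by \ref{models}. Conversely, $N/Nb$ is finite and non-zero, so $\Div N=\Att N$. By \ref{indices}(c), $|V/bV|\leq n$. Thus $\Div N$ and $\Ass N$ are witnesses.

\smallskip\noindent
\textbf{The set $\sZ(R)$.} We may assume $cd=0$. Require $\Div N\in C(a,b)$, $Nc\neq0$ and $Nd\neq0$. If $n=1$, require also $h_N(c,d)=1$. A witness $\fp$ gives the module $R_\fp$. Conversely, \ref{critical} gives $\Div N=\Att N$, $A=0$ and $\ann_Vc=dV$.

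If $n>1$, require instead one of
\[1<h_N(c,d)\leq n,\qquad|N/Nc|\leq n,\qquad|N/Nd|\leq n.\]
Given a witness $\fp$, the module $R_\fp$ works unless $(c,d)$ is exact on it and neither $c$ nor $d$ generates $\fp R_\fp$. In that case $\fp R_\fp$ works, by \ref{maxideal}.

Conversely, each alternative gives a non-zero $V$-module with at most $n$ elements, so $|V/\fm|\leq n$. We claim $\Div N=\Att N$. For the last two alternatives this is seen as before. For the first, suppose $s$ is surjective but not injective. For each $k$ we can write $c=c_ks^k$, and then $Nc_kd=0$. Hence
\[h_N(c,d)\geq|N[c]/N[c_k]|=|N[s^k]|\geq2^k\]
for all $k$, a contradiction. Now \ref{indices}(c) bounds $|(\ann_Vc)/dV|$, $|V/cV|$ or $|V/dV|$, respectively, by $n$. As $\ann_Vc$ is uniserial and killed by $c$, we get $|(\ann_Vc)/dV|\leq n$ in every case. So $\Div N$ is a witness.
\end{proof}

\subsection{The set $\DPR(R)$ of a commutative ring}

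For any commutative ring $R$, let $\DPR_*(R)$ consist of the tuples $(a,I,c,J)$, with $a,c\in R$ and $I,J$ finitely generated ideals, for which there are \emph{no} primes $\fp\supseteq I$ and $\fq\supseteq J$ with $a\notin\fp$, $c\notin\fq$ and $\fp+\fq\neq R$. The set $\DPR(R)$ consists of the $(a,b,c,d)$ with $(a,bR,c,dR)\in\DPR_*(R)$. By \cite[3.3]{G},
\begin{equation}\label{dpr}
(a,I,c,J)\in\DPR_*(R)\quad\Longleftrightarrow\quad1\in(\rad I:a)+(\rad J:c).
\end{equation}
The following result is not needed for the main theorem.

\begin{theorem}\label{question}
For every recursive commutative ring $R$, $\DPR_*(R)\leq_T T_R$. So if $T_R$ is decidable then $\DPR_*(R)$ and $\DPR(R)$ are recursive.
\end{theorem}
\begin{proof}
By \eqref{dpr}, $\DPR_*(R)$ is r.e. So it suffices to prove that $(a,I,c,J)\notin\DPR_*(R)$ if and only if, for some pp-$1$-formulae $\phi,\psi$, there is a module $M$ with the following first order properties.
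\begin{enumerate}[(i)]
\item $M/\phi(M)$ is killed by $I$, and $a$ acts injectively on it.
\item $M/\psi(M)$ is killed by $J$, and $c$ acts injectively on it.
\item $\phi(M)+\psi(M)\neq M$.
\end{enumerate}

Suppose $M$ exists and $1=r+s$ with $(ra)^k\in I$ and $(sc)^k\in J$. Then $Mr^k\subseteq\phi(M)$ and $Ms^k\subseteq\psi(M)$. Since $r^kR+s^kR=R$, this contradicts (iii). So the tuple is not in $\DPR_*(R)$.

Conversely, let $\fp,\fq$ show that the tuple is not in $\DPR_*(R)$. If $\fq\subseteq\fp$, take $M=R_\fp/\fq R_\fp$ with $\phi(M)=MI$ and $\psi(M)=0$. The case $\fp\subseteq\fq$ is symmetric. Otherwise choose $u\in\fq\setminus\fp$ and $v\in\fp\setminus\fq$, and take $M=R/(\fp\cap\fq)$ with $\phi(M)=M[u]$ and $\psi(M)=M[v]$. These subgroups are the images of $\fp$ and $\fq$, so (i)--(iii) hold.
\end{proof}

\section{Modules with finite invariants}\label{Sfinite}

\noindent
If a pp-chain module has a finite invariant greater than $1$ then $V/\fm$ is finite. We treat principal and idempotent $\fm$ separately.

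\begin{lemma}\label{principal}
Let $M,M'$ be pp-chain modules with the same $\Div$, $\Ass$ and annihilator. Suppose $\fm=\pi V$, $\pi\notin A$ and $q:=|V/\fm|$ is finite. If the kernel and cokernel of $\pi$ have at most $q$ elements on both modules, then $M\equiv M'$.
\end{lemma}
\begin{proof}
Suppose one of the modules has an exact pair $(c,d)$. Write $d=d'\pi$ and $e:=cd'$. By \ref{critical}, $e\notin A$ and $e\pi\in A$. So $0\neq M\pi\subseteq M[e]\neq M$, and $|M/M\pi|\leq q$ forces $M[e]=M\pi$. Thus $(e,\pi)$ is exact on $M$, and likewise on $M'$. By \ref{similar}, $M$ and $M'$ are therefore similar, whether or not exact pairs exist.

Next, $|H/H\pi|\leq q$ for each pp-definable subgroup $H$ of $M$. This is clear if $H=Mr$. Otherwise $H=M[r\pi]$ with $r\pi\notin A$, and \ref{indices}(a) gives $H\pi=M[r]$ and $H/H\pi\cong M[\pi]$.

Let $H'\subseteq H$ be pp-definable. If no $H\pi^k$ is contained in $H'$ then $H/H'$ is infinite. Otherwise take the least such $k\geq 0$. The chain condition and the preceding bound give $H'=H\pi^k$ and $|H/H'|=q^k$. The same holds in $M'$, and similar modules satisfy the same inclusions between pp-definable subgroups. So the invariants agree.
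\end{proof}

\begin{lemma}\label{dense}
Let $M$ be a pp-chain module with $\fm=\fm^2$ and $A\neq\fm$.
\begin{enumerate}[(a)]
\item If $1<|Me|<\infty$ then $\Div M=\Ass M$ and $A=e\fm$.
\item If $1<h_M(c,d)<\infty$ then $\Div M=\Ass M$, $A=cdV$, and $(c,d)$ is exact on $V/A$.
\item Let $M'$ be a pp-chain module with $\Att M'=\Att M$ and $M'\fm\neq0$. If some basic invariant takes the same finite value greater than $1$ on $M$ and $M'$, then $M\equiv M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Nakayama's lemma, $\fm$ kills every finite $V$-module. With \eqref{annin}, this gives (a).

For (b), we first show that $|M/Ms|$ and $|M[s]|$ lie in $\{1,\infty\}$ for $s\in\fm$. Since $\fm=\fm^2\neq A$, we can write $s=tu$ with $t\in\fm\setminus A$ and $u\in\fm$. If $M/Ms$ is finite and non-zero then $M\fm\subseteq Ms\neq M$, so $Mu\neq M$ and $Mt=Mtu$. If $M[s]$ is finite and non-zero then $M[u]\neq0$ and $M[tu]=M[t]$. Both contradict \ref{indices}(b). It follows that, in (b), $c,d\notin A$. Also $cd\in A$ by \ref{indices}(a). So \ref{critical} applies.

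In (c), parts (a) and (b) show that $M$ and $M'$ have the same $\Div$, $\Ass$ and $A$. Suppose the given invariant is $|Me|$. By \ref{shift}(b), $V/A$ has no exact pair. So neither module has one, and they are similar by \ref{similar}. By (a) and (b), their only finite basic invariants greater than $1$ are the $|Mr|$, respectively $|M'r|$, with $rV=eV$. These agree.

Suppose the given invariant is $h(c,d)$. By \ref{shift}(a), $h_M$ and $h_{M'}$ take that value on all pairs exact on $V/A$. So, by \ref{critical}, neither module has an exact pair, and again they are similar. By (a), (b) and \ref{shift}(b), all other basic invariants are $1$ or $\infty$. In both cases \ref{basic}(c) finishes the proof.
\end{proof}

For indecomposable pure-injective modules, the numbers in these lemmas are as small as possible.

\begin{lemma}\label{multone}
Let $N\in\Zg_R$, and suppose $q:=|V/\fm|$ is finite and $A\neq\fm$.
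\begin{enumerate}[(a)]
\item If $\fm=\pi V$ then $|N/N\pi|\leq q$ and $|N[\pi]|\leq q$.
\item If $\fm=\fm^2$ then each finite basic invariant of $N$ greater than $1$ equals $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we find a pp-chain module $U$ satisfying the upper bounds, and elements $0\neq m\in N$ and $u\in U$ satisfying the same formulae $r|x$ and $xr=0$. Then \ref{basic}(b) and (M3) apply.

Suppose first that $\Div N=\Att N$ and that $N$ has a largest proper pp-definable subgroup. An element $m$ outside it has annihilator $A$ and is divisible only by units. So we can take $U=V/A$ and $u=1$.

This covers (a) when $N\pi\neq N$. Indeed, a proper pp-definable subgroup not contained in $N\pi$ is $N[r]$ with $r\notin A$ and $r\pi\in A$, and these conditions determine $rV$. It also covers the invariants $|Ne|$ in (b), because there $N[e]$ has finite index greater than $1$, and \ref{dense}(a) applies.

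Suppose in (a) that $N\pi=N$. Then there is $0\neq m\in N[\pi]$. If $r\notin A$ then $r\pi\notin A$, so $m\in Nr$ by \ref{indices}(a). Take $U=(V/A)^+$, and let $u$ be a non-zero character vanishing on $\fm/A$. Then $u$ has annihilator $\fm$. It lies in $Ur$ exactly when it vanishes on $(A:r)/A$, that is, when $r\notin A$.

Finally, suppose in (b) that $1<h_N(c,d)<\infty$. By \ref{dense}(b), and \ref{critical} applied to $V/A$, we have $(A:c)=dV$ and $(A:d)=cV$. Take $m\in N[c]\setminus Nd$. By \ref{indices}(a), $mr=0$ if and only if $r\in cV$, and $m\in Nr$ if and only if $r\notin dV$. The element $u=d+A$ of $U=\fm/A$ has the same properties, and $h_U(c,d)=q$ by \ref{maxideal}.
\end{proof}

\section{Test theories}\label{Stest}

\noindent
It is convenient to drop the requirement $cd=0$ from $\sZ(R)$. Let $\sZ^*(R)$ be the set of $(a,b,c,d,n)$ for which there is $\fp\in C(a,b)$ such that, with $W:=R_\fp/cdR_\fp$, both $c$ and $d$ are non-zero in $W$, $h_W(c,d)\leq n$, and either $n=1$ or $|R/\fp|\leq n$.

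\begin{lemma}\label{Zstar}
If $R$ is recursive then $\sZ^*(R)$ is r.e.\ in $\sD(R)\oplus\sF(R)\oplus\sZ(R)$. Its part with $n=1$ is r.e.\ in $\sD(R)\oplus\sZ_1(R)$.
\end{lemma}
\begin{proof}
There is a witness with $cd=0$ in $R_\fp$ if and only if $(au,b,uc,d,n)\in\sZ(R)$ for some $u\in R$.

If $cd\neq0$ in $R_\fp$ then $h_W(c,d)=1$ by \eqref{colon}, and $c,d$ are both non-zero in $W$ exactly when both lie in $\fp$. Capturing $\fp$ on $\{a,b,c,d\}$, we see that such a witness exists if and only if there are $a'\in aR$ and $b'\in R$ with $a'b,a'c,a'd\in b'R$ and
\[(a',b',a',b',cd)\in\sD(R)\ \text{ if }n=1,\qquad(a',b',cd,n)\in\sF(R)\ \text{ if }n>1.\qedhere\]
\end{proof}

Let $\Gamma(a,b,c,d,e)$ be the set of sentences expressing
\[\Div M\in C(a,b),\qquad\Ass M\in C(c,d),\qquad\ann_R(Me)=\Div M\cap\Ass M.\]

\begin{definition}
A \textbf{test theory} consists of the axioms for pp-chain modules together with one of the following.
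\begin{enumerate}[(T1)]
\item For $(a,b,c,d,e)\in\sD(R)$: $\Gamma(a,b,c,d,e)$, and no pair is exact on $M$.
\item For $(a,b,c,d,1)\in\sZ^*(R)$: $\Div M\in C(a,b)$, and $(c,d)$ is exact on $M$.
\item For $(a,b,c,d,e,n)\in\sY(R)$: $|M/Mb|\leq n$, $|M[b]|\leq n$, and a chosen one of $\Gamma(a,b,c,d,be)$ and $\Gamma(c,d,a,b,be)$.
\item For $(a,b,e,n)\in\sF(R)$: $\Div M\in C(a,b)$ and $1<|Me|\leq n$.
\item For $(a,b,c,d,n)\in\sZ^*(R)$ with $n>1$ and $ad\in b^2R$: $\Div M\in C(a,b)$, $Mc\neq0$ and $1<h_M(c,d)\leq n$.
\end{enumerate}
\end{definition}

If $R$ is recursive then each test theory is recursively axiomatised, uniformly in the data defining it.

\begin{lemma}\label{consistent}
Every test theory has a model.
\end{lemma}
\begin{proof}
Fix witnesses for the tuple. For (T1) use \ref{models}. For (T2) use $W=R_\fp/cdR_\fp$. For (T3) use the cyclic $R_\fp$-module $L$ given by \ref{models} for the element $be$, or its dual $L^+$. The bounds hold because $L/Lb$ and $L[b]$ are uniserial and killed by $b$. For (T4) use $R_\fp/e\fp R_\fp$.

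For (T5) use $W$ if $h_W(c,d)>1$. Otherwise $(c,d)$ is exact on $W$. Its maximal ideal $\fn$ satisfies $0\neq d\in\fn^2$, so $\fn\neq dW$. Hence $\fn$ is a model by \ref{maxideal}.
\end{proof}

Two pp-chain modules \textbf{agree on} $E\subseteq R$ if each of $\Div$, $\Ass$ and $\ann_R$ meets $E$ in the same set for both.

\begin{lemma}\label{approx}
Let $N$ be a pp-chain module, $E\subseteq R$ finite and $t\in R\setminus\ann_RN$. There are $e\in tR\setminus\ann_RN$ and a finite $E'\subseteq R$ with the following property. If $(a,b)$ captures $\Div N$ on $E'$ and $(c,d)$ captures $\Ass N$ on $E'$, then every pp-chain module satisfying $\Gamma(a,b,c,d,e)$ agrees with $N$ on $E$.
\end{lemma}
\begin{proof}
We may assume $t\in E$. Some element of $E\setminus\ann_RN$ is divisible in $V$ by all the others. Clearing denominators gives $e\notin\ann_RN$ which is divisible in $R$ by all of them. Each $f\in E\cap\ann_RN$ lies in $eV$, so $u_ff=es_f$ for some $s_f\in R$ and $u_f\notin\Att N$. By \eqref{annin}, $s_f\in\Div N\cap\Ass N$. Let $E'$ consist of $E$ and all the $u_f$ and $s_f$.

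If $M$ satisfies $\Gamma(a,b,c,d,e)$ then its $\Div$ and $\Ass$ meet $E'$ as those of $N$ do. So $Mes_f=0$ and $u_f$ is bijective on $M$, which gives $Mf=0$. Since $Me\neq0$, no other element of $E$ kills $M$.
\end{proof}

\begin{proposition}\label{testsimilar}
Let $N\in\Zg_R$, and let $\chi$ be a conjunction of sentences $|\rho|=1$ and $|\rho|>1$ which is true in $N$. Then $\chi$ follows from a test theory of type (T1) or (T2).
\end{proposition}
\begin{proof}
Suppose $N$ has no exact pair. By \ref{similar}(a) and compactness, there is a finite $E$ such that $\chi$ holds in all pp-chain modules without exact pairs which agree with $N$ on $E$. Choose $(a,b,c,d,e)$ by \ref{approx} with $t=1$. By \eqref{annin}, $\Div N$ and $\Ass N$ witness that this tuple is in $\sD(R)$. Its theory (T1) implies $\chi$.

Suppose $(c,d)\in R^2$ is exact on $N$. By \ref{similar}(b) and compactness, there is a finite $E$ such that $\chi$ holds in all pp-chain modules $M$ on which $(c,d)$ is exact and for which $E\cap\Div M=E\cap\Div N$. Let $(a,b)$ capture $\Div N$ on $E$. Then $(a,b,c,d,1)\in\sZ^*(R)$ by \ref{critical}, and its theory (T2) implies $\chi$.
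\end{proof}

\begin{proposition}\label{testfinite}
Let $N\in\Zg_R$ have a finite invariant greater than $1$. Then each sentence $\chi$ true in $N$ follows from a test theory.
\end{proposition}
\begin{proof}
Here $q:=|V/\fm|$ is finite, so $\fp:=\Att N$ is maximal. If $A=\fm$ then $N\cong V/\fm$, as $N$ is indecomposable. By \ref{basic}(a) and \ref{multone}(b), one of the following three cases occurs.

\smallskip\noindent
\textbf{Case 1:} $A\neq\fm$ and $\fm=\pi V$, with $\pi\in R$.

By \ref{multone}(a), \ref{principal} and compactness, there is a finite $E$ such that $\chi$ holds in all pp-chain modules $M$ which agree with $N$ on $E$ and satisfy $|M/M\pi|\leq q$ and $|M[\pi]|\leq q$. Apply \ref{approx} with $t=\pi$, obtaining an element $\pi e$ and a set $E'$. Let $\fq:=\Div N\cap\Ass N$. As $\pi$ generates $\fm$, some pair $(a,\pi)$ captures $\fp$ on $E'$. Let $(c,d)$ capture $\fq$ on $E'$. Then $\fp,\fq$ witness $(a,\pi,c,d,e,q)\in\sY(R)$. One of its two theories (T3) implies $\chi$: the first if $\Div N=\fp$, and the second otherwise.

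\smallskip\noindent
\textbf{Case 2:} $|Ne|=q$ for some $e\in R$, where either $e=1$, or $\fm=\fm^2\neq A$.

Let $M$ be a pp-chain module with $\Div M=\fp$ and $1<|Me|\leq q$. It is a $V$-module, so $|Me|=q$. If $e=1$ then $M\cong N$. Otherwise $e\fm=A\neq\fm$, so $e\in\fm$ and $M\fm\neq0$. Then $M\equiv N$ by \ref{dense}(c). By compactness, $\chi$ still follows when $\Div M=\fp$ is weakened to $\Div M\in C(a,b)$, where $(a,b)$ captures $\fp$ on a large enough finite set. Since $\fp$ witnesses $(a,b,e,q)\in\sF(R)$, this is a theory (T4).

\smallskip\noindent
\textbf{Case 3:} $\fm=\fm^2\neq A$ and $h_N(c,d)=q$, with $c,d\in R$.

Here $c,d\in\fp$. By \ref{dense}(c), each pp-chain module $M$ with $\Div M=\fp$, $Mc\neq0$ and $1<h_M(c,d)\leq q$ is elementarily equivalent to $N$. Again $\chi$ still follows when $\Div M=\fp$ is weakened to $\Div M\in C(a,b)$, where $(a,b)$ captures $\fp$ on a large enough finite set $E$. As $\fm=\fm^2$, there are $t\in\fp$ and $u\notin\fp$ with $ud\in t^2R$. Putting $t$ in $E$ and replacing $a$ by $ua^2$, we get $ad\in b^2R$. By \ref{dense}(b), $\fp$ witnesses $(a,b,c,d,q)\in\sZ^*(R)$. So $\chi$ follows from a theory (T5).
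\end{proof}

\section{The main theorem}\label{Smain}

\begin{theorem}\label{main}
Let $R$ be a recursive arithmetical ring. Then
\[T_R\equiv_T\sD(R)\oplus\sF(R)\oplus\sY(R)\oplus\sZ(R)\qquad\text{and}\qquad\Inc(R)\equiv_T\sD(R)\oplus\sZ_1(R).\]
In particular, $T_R$ is decidable if and only if $\sD(R)$, $\sF(R)$, $\sY(R)$ and $\sZ(R)$ are recursive.
\end{theorem}
\begin{proof}
One direction of each equivalence is \ref{necessity}. Let $S$ be the join of the four sets. By \ref{Zstar}, the set of sentences which follow from some test theory is r.e.\ in $S$. We must show that the same is true of the satisfiable sentences.

Given a sentence $\chi$, a search through proofs finds pairs $\rho_1,\ldots,\rho_l$, a number $K\geq2$, and a boolean combination of sentences $|\rho_i|\geq k$, with $k\leq K$, which is equivalent to $\chi$. Call $(\min(|\rho_i|,K))_{i\leq l}$ the \emph{profile} of a module. The truth of $\chi$ can be read off from the profile. The profile of a direct sum is the componentwise product, truncated at $K$, of the profiles of the summands, and it is already attained by a finite subsum.

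Call $v\in\{1,\ldots,K\}^l$ \emph{certified} if either
\begin{enumerate}[(i)]
\item some test theory implies that the profile is $v$, or
\item $v\in\{1,K\}^l$, and some test theory implies that $|\rho_i|>1$ exactly for those $i$ with $v_i=K$.
\end{enumerate}
This property is r.e.\ in $S$, uniformly in $\chi$. By \ref{consistent}, each certified vector is a profile; in case (ii), take the direct sum of $K$ copies of a model. Conversely, let $N\in\Zg_R$. If $N$ has a finite invariant greater than $1$, its profile is certified by \ref{testfinite}. Otherwise it is certified by \ref{testsimilar}.

By (M2), the profiles of modules are therefore the truncated products of finitely many certified vectors, the empty product being the profile of the zero module. Hence satisfiability is r.e.\ in $S$, and $T_R\leq_TS$.

By \ref{consistent} and \ref{testsimilar}, an inclusion $(\rho_0)\subseteq\bigcup_{i\geq1}(\rho_i)$ fails if and only if the sentence $|\rho_0|>1\wedge\bigwedge_{i\geq1}|\rho_i|=1$ follows from a theory (T1) or (T2). By \ref{Zstar}, this is r.e.\ in $\sD(R)\oplus\sZ_1(R)$. As $\Inc(R)$ is r.e., the second equivalence follows.
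\end{proof}

We now compare this with the criterion for domains. In the following definitions, taken from \cite{GLT} and \cite[\S3]{G}, $p$ is a prime number, $k\in\N$, and the $\fm_i$ are finitely many maximal ideals, not necessarily distinct.
\begin{itemize}
\item $(p,k,b,a)\in\PP(R)$ if there are $\fm_i\in C(a,b)$ with $\prod_i|R/\fm_i|=p^k$.
\item $(p,k;b,a,d,c)\in X(R)$ if $b\neq0$ and there are $\fm_i\not\ni a$ with $\prod_i|R_{\fm_i}/bR_{\fm_i}|=p^k$, such that each $\fm_i$ either omits $c$ or contains a prime in $C(c,d)$.
\end{itemize}

\begin{cor}\label{domains}
A recursive Pr\"ufer domain $R$ has decidable theory of modules if and only if $\DPR(R)$, $\PP(R)$ and $X(R)$ are recursive.
\end{cor}
\begin{proof}
Necessity is known; see \cite[\S3]{G}. Suppose the three sets are recursive. The set $\sZ(R)$ is empty. We have $(a,b,c,d,e)\in\sD(R)$ if and only if $e\neq0$ and $(a,b,c,d)\notin\DPR(R)$. We have $(a,b,e,n)\in\sF(R)$ if and only if $e\neq0$ and $(p,k,b,a)\in\PP(R)$ for some $p^k\leq n$.

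Finally, $(a,b,c,d,e,n)\in\sY(R)$ if and only if $be\neq0$ and there are $u\in R$ and $p^k\leq n$ with
\[ud^n\in bR\qquad\text{and}\qquad(p,k;b,au,d,c)\in X(R).\]
Indeed, a witness $\fp$ for $\sY(R)$ is maximal and has $d^n\in bR_\fp$, which provides $u$. Conversely, some $\fm_i$ contains $b$, and hence $d$. So in both alternatives it contains a prime in $C(c,d)$. Thus $\sY(R)$ is r.e., and it is recursive by \ref{core}. Now apply \ref{main}.
\end{proof}

\section{Valuation rings}

\noindent
For domains the next theorem is the main result of \cite{Gval}. Decidability over uniserial rings with infinite residue field was considered earlier in \cite{Pun}.

\begin{theorem}\label{valuation}
A recursive valuation ring $V$ has decidable theory of modules if and only if the relation $a\in\rad bV$ is recursive.
\end{theorem}
\begin{proof}
We have $a\notin\rad bV$ if and only if $(a,b,a,b,1)\in\sD(V)$, which gives necessity. Suppose the radical relation is recursive. Then so is the maximal ideal $\fm$. By \ref{main} and \ref{core}, it suffices to enumerate the four sets. We may use finitely much information about $V$, such as $q:=|V/\fm|$. Let $\fz:=\Ass V$, an r.e.\ prime ideal.

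\smallskip\noindent
\textbf{The set $\sD(V)$.} Since ideals form a chain, some prime in $C(a,b)$ contains $\ann e$ if and only if $a\notin\rad bV$ and $a\notin\rad\ann e$. So we need to enumerate the relation $a\notin\rad\ann e$.

If $es\neq0$ then $\ann e\subseteq sV$. So the relation holds whenever there is $s$ with $es\neq0$ and $a\notin\rad sV$. Suppose it holds and there is no such $s$. Then $\ann e=\rad\ann e$, so $\ann e$ is prime. Elements outside it act injectively on $eV$, and hence on the uniserial module $V$. Thus $\fz=\ann e$. If this happens for even one pair, then $\fz$ is recursive, and we also enumerate all pairs with $a\notin\fz$ and $e\neq0$.

\smallskip\noindent
\textbf{The sets $\sF(V)$ and $\sY(V)$.} The witness $\fp$ must be $\fm$. So $\sF(V)$ is recursive. For $t\neq0$, the relation $|V/tV|\leq n$ is r.e. Indeed, if $\fm=\pi V$ and $q$ is finite, it says that $\pi^k\in tV$ for some $k\geq0$ with $q^k\leq n$. Otherwise it says that $t$ is a unit. With the previous step, this shows that $\sY(V)$ is r.e.

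\smallskip\noindent
\textbf{Tuples of $\sZ(V)$ witnessed by $\fz$.} Let $Q:=V_\fz\supseteq V$. If such a tuple exists then $\ann_Qc$ is finitely generated, hence principal. So we may assume that $Q$ has an exact pair, and fix one, $(c_0,d_0)\in V^2$.

We have $s\notin\fz$ if and only if $d_0=st$ for some $t\in V$ with $c_0t=0$. The forward direction holds because $d_0\in\fz$. For the converse, $t\in d_0Q$ gives $d_0\in sd_0Q$. So $\fz$ is recursive.

Let $c\neq0$. If $c_0=cs$ then $\ann_Qc=sd_0Q$. If $c=c_0s$ then $d_0=st$ for some $t$, and $\ann_Qc=tQ$ by \eqref{colon}. So we can compute a generator $g$ of $\ann_Qc$. Given $d\neq0$ with $cd=0$, we can then find $t'\in V$ with $dQ=gt'Q$, and $h_Q(c,d)=|Q/t'Q|$ by \eqref{colon}. For $n=1$ we test whether $t'\notin\fz$. For $n>1$ we need $\fz=\fm$, so that $Q=V$, and we use the previous step. Thus these tuples form an r.e.\ set.

\smallskip\noindent
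\textbf{The remaining tuples of $\sZ(V)$.} Let $\fp\neq\fz$ witness $(a,b,c,d,n)$. As above, $V_\fp$ has an exact pair. So $\fp=\Ass V_\fp\subseteq\fz$ by \ref{critical}. Hence $\fp$ is not maximal, and $n=1$. Some $x\neq0$ is killed by an element of $\fz\setminus\fp$, and so vanishes in $V_\fp$. Then $x=cy$ for some $y\in V$, and $y\in dV_\fp$. Since $cy\neq0=cd$, we have $d=uy$ for some $u\in V$. As $d\neq0$ in $V_\fp$, it follows that $u\notin\fp$.

Conversely, if $cd=0$, $d=uy$ and $cy\neq0$, then $dV\subseteq\ann c\subseteq yV$. So any prime in $C(au,b)$ containing $\ann c$ and $\ann d$ witnesses $(a,b,c,d,1)$. The existence of such a prime is r.e.\ by the first step. Hence $\sZ(V)$ is r.e.
\end{proof}

\section{Independence of the conditions}

\noindent
Fix a non-recursive r.e.\ set $S\subseteq\N$. Let $s(i)\in\N$ be the stage at which $i$ is enumerated into $S$, and put $s(i):=\infty$ if $i\notin S$.

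\subsection{Three B\'ezout domains}

By Dirichlet's theorem there is a recursive increasing sequence of primes $p_i>2^{2^i}$ with $p_i\equiv11\pmod{36}$. The polynomials $T^2+1$ and $T^3-3T+1$ have no root in $\mathbb{F}_{p_i}$. For the second, whose roots are the $\zeta+\zeta^{-1}$ with $\zeta$ of order $9$, this is because $p_i\not\equiv\pm1\pmod9$. Let $\nu_i$ be the $p_i$-adic valuation, and consider the $p_i$-adic integer
\[\beta_i:=2^i+\sum_{k\geq1}p_i^{k!}.\]
It is transcendental, by Liouville's argument. Namely, if $g\in\Z[T]$ vanishes at $\beta_i$, its value at the $k$th partial sum is divisible by $p_i^{(k+1)!}$ and is $O(p_i^{k!\deg g})$. So that value is $0$ for all large $k$, and $g=0$.

For $j\in\Nb$, define a valuation $w_{ij}$ on $\Q(y)$ as follows. If $g\in\Q[y]$ has expansion $\sum_l\gamma_l(y-\beta_i)^l$, put
\[w_{ij}(g):=\min_l\,(\nu_i(\gamma_l)+jl)\quad(j<\infty),\qquad w_{i\infty}(g):=\nu_i(g(\beta_i)).\]
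The value group is $\Z$. The residue field is $\mathbb{F}_{p_i}(T)$ for finite $j$, and $\mathbb{F}_{p_i}$ for $j=\infty$. These valuations are computable uniformly in $i,j$: for finite $j$ we may replace $\beta_i$ by an integer congruent to it modulo $p_i^j$, and for $j=\infty$ we use that $g(\beta_i)\neq0$ if $g\neq0$. For $0\neq g\in\Z[y]$,
\begin{equation}\label{stable}
0\leq w_{ij}(g)\leq w_{i\infty}(g),\quad\text{with equality on the right if }j\geq w_{i\infty}(g).
\end{equation}

We extend $w_{ij}$ to $K:=\Q(x,y)$ in two ways, both preserving the residue field. First, put
\[u_{ij}\Big(\sum_lg_l(y)(x-i)^l\Big):=\min_l\,(w_{ij}(g_l)+l\sqrt2).\]
This valuation has rank one and dense value group. Second, for $k\in\Nb$ let $\alpha_{ik}:=i+p_i^k$, where $\alpha_{i\infty}:=i$. If $f=(x-\alpha_{ik})^lg$, and $g$ has no zero or pole along $x=\alpha_{ik}$, put
\[v_{ijk}(f):=\big(l,\,w_{ij}(g(\alpha_{ik},y))\big)\in\Z\times\Z,\]
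with the lexicographic order. The \emph{sign} of a value records whether it is negative, zero or positive.

\begin{lemma}\label{signs}
Given $f\in K^\times$, we can compute
\begin{enumerate}[(a)]
\item $i_0$ such that $u_{ij}(f)=0$ and $v_{ijk}(f)=0$ for all $i\geq i_0$ and all $j,k\in\Nb$, and
\item for each $i$, a number $m$ such that the signs of $u_{ij}(f)$ and $v_{ijk}(f)$ do not change when an index $j\geq m$ or $k\geq m$ is replaced by $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=g/g'$ with $g,g'\in\Z[x,y]$.

(a) All these valuations are positive on $p_i$, $x-i$ and $y-2^i$. So $g$ has value $0$ if $p_i\nmid g(i,2^i)$. From a computable point on, $0<|g(i,2^i)|<2^{2^i}<p_i$. The same applies to $g'$.

(b) Write $g=\sum_{l\geq l_0}g_l(y)(x-i)^l$ with $g_{l_0}\neq0$, and let $m_g:=w_{i\infty}(g_{l_0})$. By \eqref{stable}, for all $j$ and all finite $k>m_g$,
\[v_{ijk}(g)=(0,\,l_0k+w_{ij}(g_{l_0})),\qquad v_{ij\infty}(g)=(l_0,\,w_{ij}(g_{l_0})),\qquad0\leq w_{ij}(g_{l_0})<k.\]
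So $v_{ijk}(f)$ and $v_{ij\infty}(f)$ have the same sign for all $j$ once $k>\max(m_g,m_{g'})$. For the finitely many smaller $k$ and for $k=\infty$, the value $v_{ijk}(f)$ depends on $j$ only through the values of $w_{ij}$ on finitely many known polynomials. So does $u_{ij}(f)$. Now apply \eqref{stable}.
\end{proof}

Put $s_j(i):=s(i)$ if $s(i)\leq j$, and $s_j(i):=\infty$ otherwise. Consider the families
\[\Omega_{\sD}:=(v_{i,1,s(i)})_{i\in\N},\qquad\Omega_{\sF}:=(u_{i,s(i)})_{i\in\N},\qquad\Omega_{\sY}:=(v_{i,j,s_j(i)})_{(i,j)\in\N\times\Nb}.\]
Give $\N$ the discrete topology and regard $\Nb$ as its one-point compactification.

\begin{lemma}\label{bezout}
Let $\Omega$ be one of these families, and let $R$ be the intersection of its valuation rings. For $v\in\Omega$ put $\fm_v:=\{f\in R\mid v(f)>0\}$. Then $R$ is a recursive B\'ezout domain, and the $\fm_v$ are recursive uniformly in the index of $v$. Every prime of $R$ lies in some $\fm_v$, and $R_{\fm_v}$ is the valuation ring of $v$.
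\end{lemma}
\begin{proof}
Fix $f\in K^\times$ and $i$, and take $m$ from \ref{signs}(b). To find the sign of $v(f)$ we need to know $s(i)$ only if $s(i)<m$. So the sign is computable. For $\Omega_{\sY}$ it is the same for all $j\geq m$, including $j=\infty$. With \ref{signs}(a), this shows that $R$ is a recursive subring of $K$, that the $\fm_v$ are uniformly recursive, and that the set $P(f)$ of indices with $v(f)>0$ is compact. Note that $\Z[x,y]\subseteq R$.

For the B\'ezout property we use the classical argument for holomorphy rings; see \cite{Roq}. Let $f,g\in R$ be non-zero. Since $T^2+1$ and $T^3-3T+1$ have no root in any of the residue fields, $f^2+g^2$ and $f^3-3fg^2+g^3$ have values $2\mu$ and $3\mu$, where $\mu=\min(v(f),v(g))$. Hence
\[\frac{f^3-3fg^2+g^3}{f^2+g^2}=f\cdot\frac{f^2-3g^2}{f^2+g^2}+g\cdot\frac{g^2}{f^2+g^2}\]
lies in $fR+gR$ and divides $f$ and $g$ in $R$.

If $f\in R$ is a non-zero non-unit then $P(f)\neq\emptyset$. As $R$ is B\'ezout, the sets $P(f)$, for $f\neq0$ in a proper ideal, have the finite intersection property. So the ideal lies in some $\fm_v$. Finally, $R_{\fm_v}$ is a valuation ring of $K$ dominated by that of $v$, so they are equal.
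\end{proof}

Call the three rings $R_{\sD}$, $R_{\sF}$ and $R_{\sY}$. The primes contained in $\fm_v$ are $0$, $\fm_v$ and, if $v=v_{ijk}$,
\[\fq_v:=\{f\in R\mid f(\alpha_{ik},y)=0\}.\]
The primes containing $p_i$ are the $\fm_v$ with first index $i$.

\begin{theorem}\label{indep}
For each of the recursive B\'ezout domains $R_{\sD}$, $R_{\sF}$ and $R_{\sY}$, the set named in the subscript is not recursive and the other three sets are recursive.

For $R=R_{\sY}$, the set $\Inc(R)$ is recursive and the theory of $R$-modules of size $n$ is decidable uniformly in $n$, but $T_R$ is undecidable. Thus $\DPR(R)$ and $\EPP(R)$ are recursive and $X(R)$ is not.
\end{theorem}
\begin{proof}
In all cases $\sZ$ is empty. By \ref{core}, any of the other sets is recursive once it is r.e.

\smallskip\noindent
\textbf{The ring $R_{\sD}$.} All residue fields are infinite, so $\sF$ and $\sY$ are empty. The tuple $(1,p_i,p_i,x-i,1)$ is in $\sD$ if and only if $\alpha_{i,s(i)}=i$, that is, $i\notin S$.

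\smallskip\noindent
\textbf{The ring $R_{\sF}$.} The value groups are dense, so $\sY$ is empty. The primes are $0$ and the uniformly recursive maximal ideals $\fm_v$, so a search for witnesses enumerates $\sD$. The tuple $(1,p_i,1,p_i)$ is in $\sF$ if and only if $i\notin S$.

\smallskip\noindent
\textbf{The ring $R_{\sY}$.} A pair of witnesses for $\sD$ lies in $\{0,\fq_v,\fm_v\}$ for some $v$ with index $(i,j)$. We may take $j$ finite. Indeed, on replacing $j=\infty$ by a large finite $j$, we have $s_j(i)=s(i)$, so $\fq_v$ is unchanged, and so are the signs of any finitely many given elements. For finite $j$ we can compute $s_j(i)$, so these primes are uniformly recursive. Hence $\sD$ is r.e.

The primes with finite residue field are the $\fm_i:=\fm_v$ with index $(i,\infty)$, and $|R/\fm_i|=p_i$. They are uniformly recursive, so $\sF$ is r.e. The maximal ideal of $R_{\fm_i}$ is generated by $p_i$. So $(1,p_i,p_i,x-i,1,p_i)\in\sY$ if and only if $i\notin S$. By \ref{main}, $\Inc(R)$ is recursive and $T_R$ is not.

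A finite $R$-module is a direct sum of modules over the rings $R_{\fm_i}/p_i^kR_{\fm_i}\cong\Z/p_i^k\Z$. The image of $f\in R$ in this ring is computable: search for an integer $z$ such that $(f-z)/p_i^k$ has non-negative value. So, given $n$, we can list the finitely many $R$-modules of size $n$ with their actions, and evaluate any sentence in them. By \cite[7.6]{G}, for a recursive Pr\"ufer domain, this uniform decidability is equivalent to recursivity of $\EPP(R)$. The set $\DPR(R)$ is recursive because $\sD(R)$ is. Finally, $X(R)$ is not recursive, since the proof of \ref{domains} computes $\sY(R)$ from it.
\end{proof}

\subsection{A ring of dimension zero}

The last example also shows that the criterion of \cite{G}, read verbatim, fails for arithmetical rings.

\begin{theorem}\label{indepZ}
There is a recursive arithmetical $\Q$-algebra $R$ of Krull dimension zero for which $\sD(R)$, $\sF(R)$ and $\sY(R)$ are recursive and $\sZ_1(R)$ is not.
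\end{theorem}
\begin{proof}
Let $\lambda_i:=2-2^{-s(i)}$, so that $\lambda_i=2$ exactly when $i\notin S$. Put
\[W_i:=\Q[t^r\mid r\in\Q_{\geq0}]/(t^r\mid r\geq\lambda_i).\]
Each non-zero element of $W_i$ is a unit times some $t^r$. So $W_i$ is a valuation ring with nil maximal ideal. The relation $r\geq\lambda_i$ is recursive: it holds if $r\geq2$, and for $r<2$ it depends only on a computable finite number of stages. Hence
\[R:=\Q\cdot1+\bigoplus_iW_i\subseteq\prod_iW_i\]
is a recursive ring. It has one prime for each $i$, with localisation $W_i$, and one further prime $\bigoplus_iW_i$, with localisation $\Q$. So $R$ is arithmetical of dimension zero.

Membership of these primes and vanishing in these localisations are uniformly decidable. So $\sD(R)$ is r.e., and hence recursive. As $R$ is a $\Q$-algebra, $\sF(R)$ and $\sY(R)$ are empty.

Let $t_i\in R$ have $t$ in position $i$ and $0$ elsewhere. Then $t_i\neq0$ and $t_i^2=0$. The annihilator of $t$ in $W_i$ is $t^{\lambda_i-1}W_i$. So $(1,0,t_i,t_i,1)\in\sZ(R)$ if and only if $i\notin S$.
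\end{proof}

For this ring $\DPR(R)$ is recursive. There are no finite non-zero modules, so $\EPP(R)$ and $X(R)$ are trivially recursive. Nevertheless, by \ref{main}, neither $\Inc(R)$ nor $T_R$ is recursive.

\end{document}
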